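\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\Gm{\mathbb G_m}
\def\Ga{\mathbb G_a}

\begin{document}
\title{Elliptic surfaces, rational curves, and division points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baragar and McKinnon showed that on many elliptic surfaces, an algebraic
point $P$ contained in finitely many rational curves can be divided by a
power of two so as to give a point contained in none.  We prove this by a
short count: among the $N^2$ solutions of $[N]Q=P$, only $O(N)$ lie on
rational curves.  The count makes no use of their hypothesis on the
2-torsion, and it bounds the power of two that is needed.
\end{abstract}
\maketitle

\section{Introduction}

The following conjecture, which dates from 1981, is due to Bogomolov (see
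\cite{BT2}).  We state only the number field case.

\begin{conjecture}\label{bogomolov}
The rational curves on a K3 surface over a number field cover all of its
algebraic points.
\end{conjecture}

As evidence against it, Baragar and McKinnon (\cite{BM}, Theorem~2.1)
considered elliptic surfaces over $\P^1$ that have a section, five nodal
fibres, and an irreducible curve of primitive 2-torsion of positive genus.
Their theorem says that if the rational curves through an algebraic point
$P$ of a smooth fibre are finite in number, then repeated halving of $P$
leads to a point that is on no rational curve.  Their argument resolves
the doubling map by blowing up, computes its ramification over the nodal
fibres, examines case by case how the preimage of a rational curve can
split, and ends with a descent on the number of rational curves through
the point.  We know of no other proof in the literature.

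Our aim is to prove the theorem without any of these steps.  We divide by
a large integer $N$ all at once.  Multiplication by $N$ has degree $N^2$
on a smooth fibre, but degree only $N$ on the smooth part of a nodal
fibre.  On the other hand, Hurwitz's Theorem forces a rational
multisection to meet the smooth parts of five nodal fibres more often, in
total, than it meets one smooth fibre.  So the rational curves can reach
only $O(N)$ of the solutions of $[N]Q=P$.  The result
(Theorem~\ref{main}) contains that of \cite{BM}, and assumes nothing about
the 2-torsion.

The use of Hurwitz's Theorem over five nodal fibres comes from the proof
of Lemma~2.2 of \cite{BM}.  There it is applied to the curve being halved,
and here to the curves lying above it.  Genus estimates for torsion
multisections appear in the work of Bogomolov and Tschinkel \cite{BT1} and
Hassett (\cite{Has}, section~9).  Ingram \cite{In} uses ramification over
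multiplicative fibres to bound from below the genus of curves obtained by
dividing a section.  A comparison between a degree linear in $\ell$ and
the number of $\ell$-torsion points occurs, for a different purpose, in
Tayou's paper \cite{Ta}.  We use no result from any of these papers.

The proof is in section~\ref{maintheorem}, where we also note that the
five singular fibres may be of any type (Theorem~\ref{alternative}).
Section~\ref{example}, which is not needed for the proof, gives an example
showing a difficulty with halving one step at a time.

\section{Main Theorem}\label{maintheorem}

We begin by recalling two standard facts.  Let $\pi\colon X\to\P^1$ be a
smooth projective elliptic surface with a section $S$, defined over a
number field $k$.  Points and curves are taken over a fixed algebraically
closed field containing $k$, such as $\overline{k}$ or $\C$.  A rational
curve is an irreducible curve of geometric genus zero, and a nodal fibre
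is an irreducible fibre with a node.  A divisor is horizontal if none of
its components lies in a fibre.

The first fact concerns places.  Let $C$ be an irreducible horizontal
curve and $F$ a fibre.  A place of $C$ is a point $v$ of the normalization
$\tilde C$.  The map $\tilde C\to\P^1$ has degree $C\cdot F$.  If $v$ is
centred on $F$, then the ramification index $e_v$ of this map is the order
of vanishing at $v$ of a local equation for $F$.  The intersection
multiplicity of $C$ and $F$ at a point is the sum of the $e_v$ over the
places centred there (\cite{Fu}, Example~7.1.17).

The second fact is the group law (\cite{Si}, Theorem~IV.6.1 and
section~IV.9, Table~4.1).  Suppose that $\pi$ is relatively minimal over
an open set $B\subset\P^1$, as it is whenever the fibres over $B$ are
irreducible.  Then the points over $B$ at which $\pi$ is smooth form a
commutative group scheme over $B$, with zero section $S$.  The smooth part
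of a nodal fibre is the group $\Gm$.  We write $[N]$ for multiplication
by $N$.

\begin{theorem}\label{main}
Suppose that $\pi$ has five or more nodal fibres.  Let $E$ be a smooth
fibre, and let $P\in E$ be an algebraic point through which only finitely
many rational curves of $X$ pass.  Write $Z$ for the sum of these curves,
and put $d=Z\cdot E$.  Then for every $N\geq 1$, at most $5dN$ of the
$N^2$ points $Q\in E$ with $[N]Q=P$ lie on a rational curve.

In particular, for every positive integer $n$ with $2^n>5d$, there is an
algebraic point $Q$ with $[2]^nQ=P$ that is on no rational curve of $X$.
\end{theorem}

\begin{proof}
Choose five nodal fibres, and let $G$ be their union with the five nodes
removed.  Let $U\subset X$ be the open set consisting of $G$ and all the
smooth fibres.  Then $[N]\colon U\to U$ is a morphism that maps each fibre
of $U$ onto itself.  The curve $G$ is a disjoint union of five copies of
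$\Gm$, and on each of them $[N]$ is the map $z\mapsto z^N$.

For an effective horizontal divisor $D$ on $U$ or on $X$, set
\[\nu(D)=\deg(D|_G),\]
the number of points in which $D$ meets $G$, counted with multiplicity.
Since $[N]\colon G\to G$ is finite of degree $N$, we have
\begin{equation}\label{pullback}
\nu([N]^*D)=N\nu(D).
\end{equation}

All that we need to know about rational curves is the next inequality.

\begin{lemma}\label{key}
Every horizontal rational curve $C$ satisfies $\nu(C)\geq C\cdot E+4$.
\end{lemma}

\begin{proof}
Put $m=C\cdot E$.  The curve $C$ meets the five chosen fibres with total
multiplicity $5m$, so the indices $e_v$ of the places centred at the five
nodes add up to $5m-\nu(C)$.  A local equation for a fibre vanishes to
order two at a node.  Each of these places therefore has $e_v\geq2$, and
so $e_v-1\geq e_v/2$.  Hurwitz's Theorem (\cite{Ha}, Corollary~IV.2.4),
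applied to the map $\tilde C\cong\P^1\to\P^1$ of degree $m$, gives
\[2m-2=\sum_{v\in\tilde C}(e_v-1)\geq\frac{5m-\nu(C)}{2}.\]
That is, $\nu(C)\geq m+4$.
\end{proof}

Returning to the theorem, let $W$ be the set of points $Q$ with $[N]Q=P$
that lie on some rational curve.  Choose a rational curve through each
point of $W$, and let $R$ be the union of these curves, regarded as a
reduced divisor.  Every component of $R$ or $Z$ meets $E$, and differs
from $E$ because $E$ has genus one.  Thus $R$ and $Z$ are horizontal.

If $C$ is a component of $R$, then $[N](C\cap U)$ dominates $\P^1$ and
contains $P$.  Its closure is therefore a curve through $P$, which is
rational by L\"uroth's Theorem, and so is a component of $Z$.  Since $R$
is reduced, this shows that $R\leq[N]^*Z$ as divisors on $U$.  Applying
Lemma~\ref{key} to each component of $R$, and then using (\ref{pullback}),
we find that
\[\#W\;\leq\;R\cdot E\;\leq\;\nu(R)\;\leq\;\nu([N]^*Z)\;=\;N\nu(Z)
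\;\leq\;5dN.\]

If $N=2^n>5d$, then $\#W<N^2$, so some solution of $[N]Q=P$ is not in $W$.
It is algebraic, because $P$ and the finite map $[N]\colon E\to E$ are
defined over $\overline{k}$.
\end{proof}

The proof used very little about the shape of the five fibres, and a small
change allows them to be arbitrary.

\begin{theorem}\label{alternative}
Suppose that $\pi$ is relatively minimal, and that it has five singular
fibres, of any types, with at most $c$ components each.  Let $P$ and $d$
be as in Theorem~\ref{main}.  Then at most $5cdN$ of the points $Q$ with
$[N]Q=P$ lie on a rational curve.
\end{theorem}

\begin{proof}
Take $U$ to be the smooth locus of $\pi$, and $G$ its intersection with
the five fibres.  At a point of one of these fibres outside $G$, a local
equation for the fibre vanishes to order at least two, so Lemma~\ref{key}
holds with the same proof.  Each of the five groups that make up $G$ has
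at most $c$ components, and has identity component $\Gm$ or $\Ga$
(\cite{Si}, section~IV.9, Table~4.1).  Thus $[N]$ carries each component
onto a component of the same group, by a finite map of degree $N$ or $1$.
In place of (\ref{pullback}) we obtain $\nu([N]^*D)\leq cN\nu(D)$, and the
rest of the proof is unchanged.
\end{proof}

\section{An explicit example}\label{example}

The descent in \cite{BM} rests on Lemma~2.2 of that paper, according to
which the preimage of a horizontal curve under doubling always has a
non-rational component.  (We refer throughout to the arXiv version.)  We
show here that the hypotheses made there on $X$ do not by themselves imply
this for sections.

Let $X$ be the relatively minimal elliptic surface over the $t$-line with
generic fibre
\[v^2=u^4-tu^3-2u+t.\]
The two points at infinity give two sections.  Let the zero section $S$ be
the one at which $x=2u^2-tu-2v$ has a pole, and call the other one $A$.
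Eliminating $v$ gives
\[(t^2/4-x)u^2+(tx/2+2)u+(x^2/4-t)=0,\]
and taking the discriminant in $u$ gives the Weierstrass equation
\[y^2=x^3-2tx+t^3+4.\]
Its discriminant $-16(27t^6+184t^3+432)$ has six simple roots, so there
are six nodal fibres.  The primitive 2-torsion is the plane cubic
$x^3-2tx+t^3+4=0$, whose projective closure is smooth, and hence
irreducible of genus one.  So $X$ is a surface of the kind considered in
\cite{BM}.

If $u_0$ is any of the four roots of $u^4-tu^3-2u+t$ over
$\overline{\Q(t)}$, then $u-u_0$ has divisor $2(u_0,0)-S-A$.  The four
points $(u_0,0)$ are therefore exactly the solutions of $[2]Q=A$.  They
sweep out the single rational curve
\[v=0,\qquad t=\frac{u^4-2u}{u^3-1}.\]
Thus the preimage of $A$ under doubling has no non-rational component.  In
particular, it is not isomorphic to the preimage of $S$, as the treatment
of sections in \cite{BM} would require.

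This surface is rational, so none of its points satisfies the finiteness
hypothesis on $P$.  However, the proof of the lemma in \cite{BM} makes no
use of $P$, so that argument needs a supplement in the case of sections.
The count in section~\ref{maintheorem} treats sections like all other
curves, and is not affected.

\end{document}
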